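\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Haff}{\mathcal H}
\newcommand{\ml}{\operatorname{ml}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\setlist[enumerate]{itemsep=3pt,topsep=4pt}

\title{Linear Programming and the Tractability of Sum-of-Squares\\
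for Min-Closed Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrolilli recently proved that, for Min-closed and Max-closed Boolean
linear systems, approximate sum-of-squares proof search and exactly feasible
optimization of the augmented moment relaxation take polynomial time at
every fixed degree. We give a short proof of this theorem and of his general
primal criterion. A rounding argument shows that the Sherali--Adams linear
program already satisfies all low-degree vanishing identities. One run of
the ellipsoid method then returns the pseudoexpectation, and Farkas' lemma
turns the constraints met during that run into the certificate. No
Gr\"obner bases, eigenvalue estimates or bounds on certificate coefficients
are needed, and the degree drops from $8d+4$ to $8d$.
\end{abstract}

\section{Introduction}
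\label{sec:intro}
A fixed level of the sum-of-squares (SoS) hierarchy of
Lasserre~\cite{Lasserre} and Parrilo~\cite{Parrilo} is a semidefinite program
with polynomially many variables. Solving it with polynomially many bit
operations is a more delicate matter, even over Boolean variables. A
low-degree certificate can require coefficients of exponential length, and
the moment body can be too thin for the ellipsoid method to find a point in
it. Mastrolilli~\cite{M26} overcame both difficulties for linear systems
whose rows are closed under coordinatewise minimum, or under coordinatewise
maximum. This paper gives a simpler proof of his theorem.

\paragraph{Earlier criteria.}
The problem of coefficient size was raised by O'Donnell~\cite{ODonnell}.
Raghavendra--Weitz~\cite{RW} bound the coefficients using eigenvalue
estimates and low-degree derivations of the identities that hold on the
feasible set. Gribling--Polak--Slot~\cite{GPS} give related conditions under
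which moment bounds can be computed. Mastrolilli~\cite{M21} obtains the
identities of Boolean constraint problems from truncated Gr\"obner bases,
and Bortolotti--Mastrolilli--Vargas~\cite{BMV} derive them in polynomial
calculus for systems of equations.

The proof in~\cite{M26}, the only earlier one we know, follows this line.
It converts a propagation algorithm into explicit certificates for a
Gr\"obner basis and tracks their bit lengths. Spectral estimates, graded
division and a transfer theorem then bound the coefficients of some
certificate for the target. That certificate is approximated by solving a
perturbed semidefinite program and repairing the residual. The
pseudoexpectation comes from a second semidefinite program, solved with an
inner ball and a binary search. The resulting criteria are also applied
in~\cite{BEM}.

\paragraph{The guiding principle.}
Coefficient size is no obstacle in a finitely generated cone. If a rational
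vector is a nonnegative combination of a given list of rational vectors,
linear programming finds such a combination of polynomial length. We
therefore reduce everything to a short list of polynomials that have obvious
SoS proofs. Products of literals and rows account for the vanishing
identities. The squares met in one ellipsoid run account for the
semidefinite constraints.

\paragraph{Contributions.}
A linear inequality is \emph{Min-closed} if its set of Boolean solutions is
closed under coordinatewise minimum, and \emph{Max-closed} if that set is
closed under coordinatewise maximum. Write $S_t$ for the degree-$t$ moment
relaxation and $L_y$ for the functional with moment vector $y$. The
augmented body $K_{2d}$ consists of the points of $S_{2d}$ that satisfy every
identity of degree at most $2d$ valid on the feasible set.

\begin{theorem}[Proof search and moment optimization]
\label{thm:intro}
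Fix $d\ge1$. Suppose we are given a rational Boolean linear system in which
every row is Min-closed or every row is Max-closed, a rational polynomial $f$
of degree at most $2d$, and a rational $\varepsilon>0$. Each of the following
can be done in time polynomial in the binary length of these data.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\ge0$ has a degree-$2d$ SoS proof, find a rational Gram proof of
$f+\varepsilon\ge0$ of degree at most $8d$.
\item Report that the system is infeasible, or find a rational point
$y^*\in K_{2d}$ with
\[
 L_{y^*}(f)\ge\max_{y\in K_{2d}}L_y(f)-\varepsilon
 \ge\max_{y\in S_{8d}}L_y(f)-\varepsilon,
\]
together with a rational Gram proof of $L_{y^*}(f)+\varepsilon-f\ge0$ of
degree at most $8d$.
\end{enumerate}
The semidefinite constraints used involve only moments of degree at most $2d$.
\end{theorem}

Since $S_{8d+4}$ projects into $S_{8d}$, this contains
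\cite[Theorem~1.1]{M26}. The proof has two independent parts.

\emph{1. One ellipsoid run serves both sides.}
Theorem~\ref{thm:primal} returns a point of $K_{2d}$ and a short list of
squares witnessing its near-optimality. It applies to any feasible Boolean
polynomial system whose identities are known. In particular it gives the
general primal criterion \cite[Theorem~4.1]{M26}, which is
Corollary~\ref{cor:primal} below.

\emph{2. A linear program contains the identities.}
Proposition~\ref{prop:hull} shows that the Sherali--Adams
relaxation~\cite{SA} of a Min-closed system satisfies all its low-degree
identities. This one fact replaces both the construction of the identities
and their derivation.

The general dual criterion \cite[Theorem~3.3]{M26} and the explicit
degree-four refutations of that paper are separate results. We neither use
nor reprove them.

\paragraph{Sources of the ideas.}
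From~\cite{M26} we keep the use of free moments as coordinates, the simplex
of Boolean evaluations, the minimum over one witness per zero coordinate,
and the grouping of monomials by their values on the feasible set. The
independence of these groups is a case of Dedekind's lemma on characters.
Rounding a linear program is a known method for Horn and other width-one
constraints~\cite{Zwick,KOTYZ}. Shrinking a body towards an optimum is the
classical analysis of cutting-plane methods; see~\cite[Chapter~2]{Bubeck}.
Extracting dual solutions from the cuts of an ellipsoid run is also
classical~\cite{BT,GLS,NOR}, and Guruswami--Sinop~\cite{GS} use recorded
cuts in solvers for semidefinite hierarchies. Our contribution is
Proposition~\ref{prop:hull} and the way these tools are combined.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and states the classical tools.
Section~\ref{sec:primal} proves the primal criterion, and
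Section~\ref{sec:min} proves Theorem~\ref{thm:intro}.
Appendix~\ref{app:tools} justifies the form in which two of the tools are
stated.

\section{Preliminaries and conventions}
\label{sec:prelim}
Our definitions are those of~\cite{M26}. A \emph{Boolean system} consists of
rational polynomial constraints $g_1,\dots,g_m\ge0$ and
$h_1,\dots,h_\ell=0$ in $x_1,\dots,x_n$, among which are all the equations
$x_k^2-x_k=0$. Put $g_0=1$. Let $S\subseteq\{0,1\}^n$ be the feasible set and
$\I(S)$ the ideal of real polynomials vanishing on it. Let
$W=\binom{n+2d}{2d}$. Running times count bit operations.

\paragraph{Moments and proofs.}
Let $\J_t$ be the family of subsets of $[n]$ of size at most $t$, and let
$x_T=\prod_{k\in T}x_k$. The multilinear reduction $\ml(b)$ of a polynomial
$b$ is obtained by repeatedly replacing $x_k^2$ with $x_k$. We write
$b\equiv b'$ if $\ml(b)=\ml(b')$. For $y\in\R^{\J_t}$ and $\deg b\le t$, put
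$L_y(b)=\sum_Tb_Ty_T$, where $\ml(b)=\sum_Tb_Tx_T$. The map $\pi_{2d}$ keeps
only the moments indexed by $\J_{2d}$.

For even $t$, the relaxation $S_t$ is the set of $y\in\R^{\J_t}$ with
\[
 y_\varnothing=1,\qquad L_y(g_ir^2)\ge0\quad(0\le i\le m),\qquad
 L_y(uh_j)=0\quad(1\le j\le\ell),
\]
for all polynomials $r,u$ for which the argument of $L_y$ has degree at most
$t$. The inequalities for $g_i$ say that the matrix
$M_i(y)=(L_y(g_ix_Ax_B))_{A,B}$, indexed by the sets of size at most
$(t-\deg g_i)/2$, is positive semidefinite (PSD).

For $y\in S_t$ and $A,B\in\J_{t/2}$, the squares of $x_A$ and $1-x_A$ give
$0\le y_A\le1$, and those of $x_A\pm x_B$ give
$2|y_{A\cup B}|\le y_A+y_B$. Hence $S_t$ is compact, and
\begin{equation}\label{eq:box}
 |y_T|\le1\qquad(y\in S_t,\ T\in\J_t).
\end{equation}

A \emph{degree-$t$ SoS proof} of $b\ge0$ is an identity
$b=\sum_{i=0}^m\sigma_ig_i+\sum_ju_jh_j$ in which the $\sigma_i$ are sums of
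squares and every summand has degree at most $t$. Such a proof is
\emph{sound}: it implies $L_y(b)\ge0$ on $S_t$. It is a \emph{rational Gram
proof} if the $u_j$ are rational and each $\sigma_i$ is given by a rational
PSD Gram matrix. Suppose that
\begin{equation}\label{eq:congruence}
 b\equiv\sum_k\lambda_k\,g_{i_k}r_k^2,\qquad\lambda_k\ge0,
\end{equation}
with rational data and with $b$ and all summands of degree at most $t$. For
fixed $t$, this yields a rational Gram proof of degree $t$ in polynomial
time. Indeed, $\lambda_kr_k^2$ has a rational PSD Gram matrix of rank at most
one, and each step of multilinear reduction subtracts a multiple of a
Boolean equation without raising the degree.

\paragraph{Vanishing identities.}
Define
\[
 \Haff=\{y\in\R^{\J_{2d}}:y_\varnothing=1,\ L_y(q)=0
   \text{ for all }q\in\I(S)\text{ with }\deg q\le2d\},
 \qquad K_{2d}=S_{2d}\cap\Haff.
\]
For $s\in S$, the vector $e(s)=(x_T(s))_{T\in\J_{2d}}$ lies in $K_{2d}$.
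Every affine function on the hyperplane $y_\varnothing=1$ has the form
$y\mapsto L_y(q)$, and it vanishes at all $e(s)$ exactly when $q\in\I(S)$.
Thus
\begin{equation}\label{eq:hull}
 \Haff=\aff\{e(s):s\in S\}.
\end{equation}
Since $uh_j\in\I(S)$, a point $y\in\Haff$ belongs to $K_{2d}$ if and only if
all the matrices $M_i(y)$ are PSD.

\paragraph{Classical tools.}
Rational linear systems and linear programs can be solved exactly in
polynomial time~\cite[Chapters~3 and~13]{Schrijver}. The affine hull of a
nonempty polyhedron is defined by the constraints that hold with equality
throughout it~\cite[Section~8.2]{Schrijver}, so it can be computed with one
linear program per constraint. Farkas' lemma says that a vector is a
nonnegative combination of finitely many given vectors if and only if every
linear functional that is nonnegative on them is nonnegative on
it~\cite[Section~7.3]{Schrijver}. We need two more standard facts; see
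Appendix~\ref{app:tools}. Here $B(0,R)$ is the closed Euclidean ball.

\begin{lemma}[Exact PSD test]\label{lem:psd}
For a rational symmetric matrix $M$, one can in polynomial time either
confirm that $M$ is PSD or find a rational vector $w$ with $w^\top Mw<0$.
\end{lemma}

\begin{lemma}[Ellipsoid method {\cite[Theorem~3.2.1]{GLS}}]
\label{lem:ellipsoid}
Let $p\ge1$, and let $R\ge1$ and $0<\nu<1$ be rational. Given an oracle for a
map $a:\Q^p\to\Q^p\setminus\{0\}$, the ellipsoid method queries points
$z^1,\dots,z^N$ such that
\[
 C=\{w\in B(0,R):a(z^j)^\top w\ge a(z^j)^\top z^j\text{ for all }j\}
\]
has volume at most $\nu$. The number and lengths of the queries are
polynomial in $p$ and the lengths of $R$ and $\nu$. The running time is
polynomial in these and the lengths of the answers.
\end{lemma}

\section{The primal criterion: one ellipsoid run and its constraints}
\label{sec:primal}
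In this section the Boolean system is arbitrary and $d$ need not be fixed.
We optimize over $K_{2d}$ and keep the violated constraints met on the way.
The output is nearly optimal even over the larger polytope they define.

\begin{theorem}[Optimization with recorded constraints]\label{thm:primal}
Suppose that $S\ne\varnothing$. Given rational linear equations for $\Haff$,
a rational $f$ of degree at most $2d$, and a rational $\varepsilon>0$, one can
compute a rational $y^*\in K_{2d}$ and a list $\Rec$ of polynomials $g_ir^2$,
with $r$ rational and $\deg(g_ir^2)\le2d$, such that
$L_y(f)\le L_{y^*}(f)+\varepsilon$ for every $y$ in the polytope
\[
 P=\{y\in\Haff:\ |y_T|\le1\text{ for all }T,\quad
        L_y(b)\ge0\text{ for all }b\in\Rec\}\supseteq K_{2d}.
\]
The running time is polynomial in $W$ and the length of the input.
\end{theorem}

\begin{proof}
By~\eqref{eq:box}, the inclusion $K_{2d}\subseteq P$ holds for any such list.

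\emph{1. Coordinates.}
Gaussian elimination selects $p$ of the moments as free coordinates on
$\Haff$, and expresses the others as rational affine functions of them.
If $p=0$, the only point of $\Haff$ is an evaluation $e(s)$; return it with
the empty list. Otherwise identify $\Haff$ with $\R^p$. The $e(s)$ become
$0/1$ vectors, and by~\eqref{eq:hull} some $p+1$ of them are affinely
independent. Their simplex $\Delta$, which we do not compute, has integral
vertices. Therefore
\[
 \vol\Delta\ge1/p!,\qquad
 \Delta\subseteq K_{2d}\subseteq P\subseteq[-1,1]^p\subseteq B(0,p).
\]
Write $L_z(f)=c^\top z+c_0$. If $c=0$, any point of $K_{2d}$ will do, and we
may replace $c$ by a unit coordinate vector. So assume $c\ne0$, and put
\[
 \theta=\min\Bigl\{1,\frac{\varepsilon}{2\norm c_1}\Bigr\},\qquad
 \nu=\frac{\theta^p}{2\,p!}.
\]

\emph{2. The run.}
Apply Lemma~\ref{lem:ellipsoid} with $R=p$ and this $\nu$. At a query $z$,
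test the matrices $M_i(z)$ by Lemma~\ref{lem:psd}. If $z\in K_{2d}$, answer
$a(z)=c$. Otherwise the test gives a rational $r$ with $L_z(g_ir^2)<0$. Add
$g_ir^2$ to $\Rec$, and let $a(z)$ be the gradient of the affine function
$w\mapsto L_w(g_ir^2)$. This function is negative at $z$ and nonnegative on
the final polytope $P$. Hence $a(z)\ne0$, and
$a(z)^\top w>a(z)^\top z$ for all $w\in P$. The whole run takes polynomial
time.

\emph{3. Near-optimality.}
Let $w\in P$. The simplex $(1-\theta)w+\theta\Delta$ lies in $P$ and has
volume greater than $\nu$, so it contains a point $w'$ outside the set $C$ of
Lemma~\ref{lem:ellipsoid}. As a point of $P$, it lies in $B(0,p)$ and
satisfies the cuts of all queries outside $K_{2d}$. It must therefore violate
the cut of a query $z\in K_{2d}$, and
\[
 c^\top z>c^\top w'\ge c^\top w-2\theta\norm c_1\ge c^\top w-\varepsilon.
\]
Since $P\ne\varnothing$, some query lies in $K_{2d}$. Let $y^*$ be the one
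with the largest objective value.
\end{proof}

\begin{corollary}[Primal criterion {\cite[Theorem~4.1]{M26}}]
\label{cor:primal}
Suppose that $S\ne\varnothing$, and that a list $Q$ spanning
$\I(S)\cap\Q[x]_{\le2d}$ can be constructed in time polynomial in $W$ and the
length of the system. Then for rational $f$ of degree at most $2d$ and
rational $\varepsilon>0$, a rational $y^*\in K_{2d}$ with
$L_{y^*}(f)\ge\max_{y\in K_{2d}}L_y(f)-\varepsilon$ can be found in time
polynomial in $W$ and the length of the input.

If also $q\ge0$ and $-q\ge0$ have SoS proofs of even degree $\kappa\ge2d$ for
every $q\in Q$, then $\pi_{2d}(S_\kappa)\subseteq K_{2d}\subseteq S_{2d}$ and
$L_{y^*}(f)\ge\max_{y\in S_\kappa}L_y(f)-\varepsilon$.
\end{corollary}

\begin{proof}
The identities of degree at most $2d$ form the kernel of a rational
evaluation matrix, so $Q$ spans them over $\R$ as well. Thus the equations
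$y_\varnothing=1$ and $L_y(q)=0$, $q\in Q$, define $\Haff$, and
Theorem~\ref{thm:primal} applies. Under the second hypothesis, soundness
gives $L_y(q)=0$ for $y\in S_\kappa$ and $q\in Q$. Hence
$\pi_{2d}(y)\in S_{2d}\cap\Haff$.
\end{proof}

\section{Application to Min-closed and Max-closed systems}
\label{sec:min}
From now on $d$ is fixed, the rows $g_1,\dots,g_m$ have degree at most one,
and the only equations are the Boolean ones. A \emph{term} is a product of
literals $x_k$ or $1-x_k$, with repetitions allowed. Its \emph{length} is the
number of factors. Let
\[
 \G=\{\tau:\tau\text{ a term of length}\le4d\}\ \cup\
    \{\tau g_i:\tau\text{ a term of length}\le4d-1,\ i\in[m]\}.
\]
This list has polynomial size. It defines the Sherali--Adams polytope
\[
 \Lambda=\{y\in\R^{\J_{4d}}:y_\varnothing=1,\ L_y(b)\ge0
           \text{ for all }b\in\G\}.
\]
For a literal $\xi$ we have $\tau-\tau\xi=\tau(1-\xi)$, which is again a
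term. Removing one literal at a time shows that every functional $L$ that is
nonnegative on $\G$ satisfies
\begin{equation}\label{eq:mono}
 0\le L(\tau\tau')\le L(\tau)
 \qquad\text{for terms $\tau,\tau'$ of total length at most $4d$.}
\end{equation}

\subsection{The linear program satisfies every truncated identity}
Fix $y\in\Lambda$ and write $L=L_y$. For $T\in\J_{2d}$, put
\[
 D_T=\{k\in[n]:L(x_T(1-x_k))=0\}\supseteq T.
\]
These are the coordinates that equal one after conditioning on $x_T=1$. Let
$s_T\in\{0,1\}^n$ be the indicator vector of $D_T$.

\begin{lemma}[Rounding]\label{lem:round}
If every row is Min-closed and $L(x_T)>0$, then $s_T\in S$.
\end{lemma}

\begin{proof}
Let $\tau$ be $x_T$, or $x_T(1-x_j)$ for some $j\notin D_T$. Then
$L(\tau)>0$, and $\tau$ has length at most $2d+1\le4d-1$. Define
$z_k=L(\tau x_k)/L(\tau)$ for $k\in[n]$. By~\eqref{eq:mono}, the point $z$
lies in $[0,1]^n$. It has $z_k=1$ for $k\in D_T$, because
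$0\le L(\tau(1-x_k))\le L(x_T(1-x_k))=0$. If $\tau=x_T(1-x_j)$, then also
$z_j=0$.

Fix a row $g_i$. Since it is affine, $g_i(z)=L(\tau g_i)/L(\tau)\ge0$. Move
each fractional coordinate of $z$ to $0$ or $1$, in a direction in which
$g_i$ does not decrease. This gives a Boolean solution of the row that is one
on $D_T$, and is zero at $j$ if $\tau=x_T(1-x_j)$. The coordinatewise minimum
of these solutions, over all choices of $\tau$, is $s_T$. As the row is
Min-closed, $g_i(s_T)\ge0$.
\end{proof}

\begin{proposition}[The affine hull]\label{prop:hull}
If every row is Min-closed, or every row is Max-closed, then
$\Haff=\pi_{2d}(\aff\Lambda)$. In particular, $\Lambda$ is empty if and only
if $S$ is empty.
\end{proposition}

\begin{proof}
Evaluation at a point of $S$ belongs to $\Lambda$, so~\eqref{eq:hull} gives
$\Haff\subseteq\pi_{2d}(\aff\Lambda)$. For the converse, let $y\in\Lambda$
and $L=L_y$. We must show that $L(q)=0$ for all $q\in\I(S)$ of degree at most
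$2d$. The substitution $x\mapsto\mathbf1-x$ preserves degrees and the Boolean
equations, permutes the terms of each length, and turns Max-closed rows into
Min-closed rows. We may therefore assume that the rows are Min-closed. Let
$T,U\in\J_{2d}$.

\emph{1. If $x_T$ vanishes on $S$, then $L(x_T)=0$.}
Otherwise, by Lemma~\ref{lem:round}, $s_T$ is a point of $S$ at which
$x_T=1$.

\emph{2. If $x_T$ and $x_U$ agree on $S$, then $L(x_T)=L(x_U)$.}
First, $U\subseteq D_T$. Indeed, if $L(x_T)=0$, then $D_T=[n]$
by~\eqref{eq:mono}; otherwise $s_T\in S$, so $x_U(s_T)=x_T(s_T)=1$. Now write
$U=\{k_1,\dots,k_t\}$ and telescope:
\begin{equation}\label{eq:telescope}
 x_T-x_Tx_U=\sum_{j=1}^t x_T(1-x_{k_j})\,x_{k_1}\cdots x_{k_{j-1}}.
\end{equation}
Each summand is a term of length at most $4d$, and $L$ vanishes on its factor
$x_T(1-x_{k_j})$. By~\eqref{eq:mono}, $L$ vanishes on the summand. Hence
$L(x_T)=L(x_Tx_U)$, and by symmetry $L(x_U)=L(x_Tx_U)$.

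\emph{3. There are no other identities.}
In $\ml(q)$, delete the monomials that vanish on $S$, and merge those that
agree on $S$. By Steps~1 and~2, this changes neither $L(q)$ nor the values
of $q$ on $S$. We claim that no monomial is left with a nonzero coefficient.
If some are, choose one, $x_T$, that is maximal among them in the pointwise
order of functions on $S$. Let $s$ be the coordinatewise minimum of all points
of $S$ at which $x_T=1$. Then $s\in S$ and $x_T(s)=1$. Any monomial equal to
one at $s$ equals one at all points above $s$, so it is at least $x_T$ on
$S$. By maximality, all the other remaining monomials vanish at $s$. Thus
$q(s)$ is the nonzero coefficient of $x_T$, contradicting $q\in\I(S)$.
\end{proof}

\subsection{Certificates by Farkas' lemma}

\begin{lemma}[Certificates from a finite list]\label{lem:farkas}
Let $\Rec$ be a list of polynomials $g_ir^2$ of degree at most $2d$, with $r$
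rational, and let $b$ be a rational polynomial of degree at most $2d$.
Suppose that $L_y(b)\ge0$ for every $y\in\Lambda$ such that $L_y$ is
nonnegative on $\Rec$. Then a rational Gram proof of $b\ge0$ of degree at
most $8d$ can be found in time polynomial in the lengths of the system,
$\Rec$ and $b$.
\end{lemma}

\begin{proof}
Let $y\in\R^{\J_{4d}}$ be such that $L_y$ is nonnegative on $\G\cup\Rec$.
By~\eqref{eq:mono}, $0\le y_T\le y_\varnothing$ for all $T$. So either $y=0$
or $y/y_\varnothing\in\Lambda$, and in both cases $L_y(b)\ge0$. By Farkas'
lemma, $\ml(b)$ is a nonnegative combination of the multilinear reductions of
the members of $\G\cup\Rec$. Linear programming finds rational coefficients
for such a combination. Every term satisfies $\tau\equiv\tau^2$, so we may
replace $\tau$ by $\tau^2$ and $\tau g_i$ by $\tau^2g_i$. The result is a
congruence~\eqref{eq:congruence} of degree at most $8d$.
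\end{proof}

\subsection{Both algorithmic conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Test by linear programming whether $\Lambda$ is empty. If it is, then
$S=\varnothing$ by Proposition~\ref{prop:hull}. We report this for~(ii).
For~(i), Lemma~\ref{lem:farkas} applies vacuously with $b=f+\varepsilon$ and
$\Rec$ empty. Assume from now on that $\Lambda$, and hence $S$, is nonempty.

(ii) Compute $\aff\Lambda$ and project it by Gaussian elimination. By
Proposition~\ref{prop:hull}, this gives equations for $\Haff$.
Theorem~\ref{thm:primal} then returns a list $\Rec$ and a rational
$y^*\in K_{2d}$ that is $\varepsilon$-optimal over $P\supseteq K_{2d}$.

If $y\in\Lambda$ and $L_y$ is nonnegative on $\Rec$, then
$\pi_{2d}(y)\in P$ by Proposition~\ref{prop:hull} and~\eqref{eq:mono}.
So Lemma~\ref{lem:farkas} applies to $b=L_{y^*}(f)+\varepsilon-f$ and gives
the certificate.

If $y\in S_{8d}$, then $L_y$ is nonnegative on $\G$, again because
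$\tau\equiv\tau^2$. Proposition~\ref{prop:hull} therefore gives
$\pi_{2d}(S_{8d})\subseteq K_{2d}$, which is the comparison of the two maxima.

(i) Apply~(ii) to $-f$. We obtain $y^*\in K_{2d}$ and a rational Gram proof
of $f+\varepsilon-L_{y^*}(f)\ge0$ of degree at most $8d$. Since $f\ge0$ has a
degree-$2d$ proof and $y^*\in S_{2d}$, soundness gives $L_{y^*}(f)\ge0$.
Adding this rational constant to $\sigma_0$ produces a proof of
$f+\varepsilon\ge0$.
\end{proof}

\begin{remark}[A sharper comparison]
The same argument gives $\pi_{2d}(S_{4d+4})\subseteq K_{2d}$. For
$y\in S_{4d+4}$, the functional $L=L_y$ is nonnegative on terms of length at
most $2d+2$, and on rows times terms of length at most $2d+1$. The proofs of
Lemma~\ref{lem:round} and Proposition~\ref{prop:hull} use longer terms only
in~\eqref{eq:telescope}. There each summand is $\tau x_A$, where $\tau$ has
length at most $2d+1$, $|A|<2d$, and $L(\tau^2)=L(\tau)=0$. The
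Cauchy--Schwarz inequality for the moment matrix gives $L(\tau x_A)=0$.
\end{remark}

\appendix
\section{The PSD test and the ellipsoid method}
\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:psd}]
Starting from $I=\varnothing$, scan the indices and add $j$ to $I$ whenever
the principal submatrix $M_{I\cup\{j\}}$ has positive determinant. By
Sylvester's criterion, the final $I$ is maximal with $M_I$ positive definite.
For $j\notin I$, solve a linear system to find the vector $w_j$ that is
supported on $I\cup\{j\}$, has $j$th entry one, and satisfies $(Mw_j)_I=0$.
The whole space is the $M$-orthogonal sum of $\R^I$ and the span of the
$w_j$. Maximality gives $w_j^\top Mw_j\le0$. If one of these values is
negative, return $w_j$. If all are zero but some $w_j^\top Mw_k$ is not, one
of $w_j\pm w_k$ is a witness. Otherwise the form vanishes on the span of the
$w_j$, and $M$ is PSD.
\end{proof}

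\begin{proof}[Derivation of Lemma~\ref{lem:ellipsoid}]
For $p=1$, bisect $[-R,R]$. For $p\ge2$, use the central-cut method of
\cite[Theorem~3.2.1]{GLS}. Its input is $p$, $R$, $\nu$ and an oracle for a
closed convex set $C\subseteq B(0,R)$, which may be empty. Given rational $z$
and $\delta>0$, the oracle either accepts $z$ as lying within distance
$\delta$ of $C$, or returns a rational $h$ with $\norm h_\infty=1$ and
$h^\top w\le h^\top z+\delta$ on $C$. The method is oracle-polynomial, and its
queries are rounded to a length polynomial in $p$ and the lengths of $R$ and
$\nu$. It stops early only when a query is accepted. Otherwise, after
polynomially many steps, whose number is fixed in advance, it outputs an
ellipsoid of volume at most $\nu$ containing $C$.

Run the method, answering every query $z$ with $h=-a(z)/\norm{a(z)}_\infty$.
No query is accepted, so the output is an ellipsoid of volume at most $\nu$.
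Now let $C$ be the set that the queries of this run define in
Lemma~\ref{lem:ellipsoid}. Every answer given was valid for $C$, and the
method depends on its input set only through the answers. Hence the output
ellipsoid contains $C$.
\end{proof}

\end{document}
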